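\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\xhdr}[1]{\paragraph{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Robbins' Problem with Changing Reference Points:\\
The Limiting Expected Rank Exceeds Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Someone who cares about how their choice ranks among the alternatives is affected by every option they have turned down. This is the difficulty in \emph{Robbins' problem}: an agent sees $n$ independent values from a known continuous distribution, one at a time, and must stop on one of them so as to minimize its expected rank. The optimal expected rank $v_n$ increases to a limit $v$. The known bounds, $1.908<v<2.327$, leave open whether an agent can do as well as second best on average.

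We show that it cannot: $v>2.06$. The proof treats the rejected candidates as moving reference points, as in the model of loss-averse stopping of Kleinberg, Kleinberg and Oren, and limits what an agent can gain from a favorable set of reference points. We also prove that $v$ equals the value of the corresponding problem on a planar Poisson process, and that $v-v_n$ lies between $\Omega(1/n)$ and $O(\ln^3 n/n)$. In particular, $v$ can be computed to any desired accuracy.
\end{abstract}

\section{Introduction}

The options that we pass up during a search continue to matter after they are gone. An employer may be content with a candidate in the first week of interviews, and disappointed with an equally good one in the last week, because several stronger applicants were sent away in between. The rejected options serve as \emph{reference points}, and they change as the search goes on.

Kleinberg, Kleinberg and Oren \cite{kko} built this effect into the prophet inequality. Their agent receives the value of the candidate it selects, less a loss measured against the best candidate it has seen. Its optimal decisions therefore depend on the history. They nevertheless obtain tight bounds without solving for these decisions. They account for the value and the loss separately, fix a threshold using the distribution of the best candidate, and charge the loss against the probability that the agent has not stopped. Here we bring their notion of changing reference points to a much older problem, in which the dependence on the history comes from the objective itself.

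\xhdr{Implications for Robbins' problem}
An agent observes $n$ independent, uniformly distributed values and must accept one of them when it arrives. Small values are good, and the agent pays the rank of the accepted value among all $n$. Let $v_n$ be the least possible expected payment. Robbins asked in 1990 for $v=\lim_n v_n$; see the survey of Bruss \cite{bruss}. If the agent sees only relative ranks, the answer is $3.8695\ldots$, by Chow, Moriguti, Robbins and Samuels \cite{cmrs}. When it sees the values, the answer is unknown.

The rank has the same two-part structure as the utility of a loss-averse agent. The number of better candidates still to come has an expectation that depends only on the current value and time. The number of better candidates already rejected is a loss relative to the past. But now \emph{every} rejected candidate is a reference point, and the optimal rule depends on all of them \cite{bf96,gnedin}.

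Bruss and Ferguson \cite{bf93} showed that $v_n$ is increasing, and obtained $v>1.908$ by computing with a truncated loss. To our knowledge this has remained the best lower bound. Assaf and Samuel-Cahn \cite{asc} gave an analytic lower bound of about $1.85$, and showed that rules which ignore the history can achieve about $2.327$. Meier and S\"ogner \cite{ms} improved the upper bound slightly with a history-dependent rule. These results do not decide whether $v$ exceeds $2$.

A second question concerns the limit itself. Bruss and Swan \cite{bs} and Gnedin \cite{gnedin} introduced versions of the problem with Poisson arrivals. In Gnedin's version the candidates are the points of a planar Poisson process, and we write $v_\infty$ for its value. A coupling gives $v\le v_\infty$, but equality was left open. The obstacle is that ranks are unbounded, so rare searches that last until the very end could contribute to the expectation.

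\xhdr{The present work: Accounting for many reference points}
We answer both questions. First, we prove that $v_\infty>2.06$. We give the agent an \emph{aspiration level} that rises over time, and ask how quickly it can find candidates that cost less than this level. The answer is bounded by a linear function of its reference points. We do not know their distribution among the agents who are still searching, since that depends on the rule. But we know their unconditional distribution, so we can split the linear function at a threshold, as in Samuel-Cahn's proof of the prophet inequality \cite{sc} and its loss-averse extension \cite{kko}. The part below the threshold is charged against the probability of not having stopped, and it cancels the growth of the aspiration level. The part above the threshold does not involve the rule at all. What remains is a one-dimensional integral, which can be checked on a calculator.

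Second, we prove that
\[
\frac{c}{n}\;\le\; v_\infty-v_n\;\le\;\frac{C\ln^3 n}{n}
\]
for constants $c,C>0$. Hence $v=v_\infty>2.06$. Monotonicity in the reference points makes the optimal rule a threshold rule, and we locate its thresholds late in the search accurately enough to show that long searches are rare.

We do not determine $v$. The second result gives an algorithm that approximates it to any accuracy, but that algorithm is impractical, and the explicit bounds we end with are $2.06<v<2.327$.

The next section defines the two versions of the problem. Section~\ref{sec-cost} proves the lower bound, and Sections~\ref{sec-mon} and~\ref{sec-limit} prove convergence.

\section{Model and Preliminaries}\label{sec-model}

In the \emph{finite problem}, the values $U_1,\ldots,U_n$ are independent and uniform on $[0,n]$. The rank of candidate $i$ is $R_i=|\{j:U_j\le U_i\}|$, and $v_n$ is the minimum of $\E[R_\tau]$ over stopping times $\tau\le n$. Private randomness does not help the agent. Let $N_i(u)=|\{j\le i:U_j<u\}|$. Accepting candidate $i$ with value $u$ has conditional expected rank
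\[
s_i(u)=1+\frac{(n-i)u}{n}+N_{i-1}(u).
\]

In the \emph{Poisson problem}, the candidates are the points $(t,y)$ of a unit-rate Poisson process on $(0,1)\times(0,\infty)$. We call $t$ the time and $y$ the height. A rule is a stopping time $\tau$, possibly randomized, that is almost surely the time of a point $(\tau,Y)$. The agent pays $R=1+N(Y)$, where $N(y)$ is the total number of points of height less than $y$. We define $v_\infty$ as the infimum of $\E[R]$.

We use $c$ and $C$ for positive absolute constants whose values may change from line to line. Two standard facts will be needed. The first is that
\begin{equation}\label{eq-D}
y/2-D\le N(y)\le 2y+D\qquad\text{for all }y\ge0,
\end{equation}
where $D\ge0$ is a random variable with an exponential tail. This follows from Chernoff bounds at integer $y$ and a union bound.

The second concerns Moser's problem \cite{moser} of minimizing the expected \emph{value} selected from $k$ independent uniform variables on $[0,1]$. Its optimum satisfies $m_1=1/2$ and $m_{k+1}=m_k-m_k^2/2$. Thus $1/m_{k+1}-1/m_k$ lies between $1/2$ and $1/2+m_k/3$, and summing gives
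\begin{equation}\label{eq-moser}
\frac2k\left(1-\frac{C\ln(k+1)}{k}\right)\le m_k\le\frac2k .
\end{equation}

\section{The Cost of Rejected Candidates}\label{sec-cost}

Throughout this section we work in the Poisson problem, and describe a point $(t,y)$ by the coordinates
\[
x=\frac{t}{1-t},\qquad w=(1-t)y .
\]
The new time $x$ runs over $(0,\infty)$, and $w$ is the expected number of better points that arrive later. The intensity of the process becomes $dw\,dx/(1+x)$.

The \emph{reference points} $r_1(x)<r_2(x)<\cdots$ are the heights of the points that arrived strictly before time $t$, multiplied by $1-t$. For each fixed $x$ they form a Poisson process of rate $x$. The \emph{loss} from accepting $(x,w)$ is $L_x(w)=|\{k:r_k(x)<w\}|$. If $(\xi,W)$ denotes the accepted point in these coordinates, then
\begin{equation}\label{eq-split}
\E[R]=1+\E[W+L_\xi(W)].
\end{equation}

The following well-known rule shows how the two terms compete; see \cite{asc,gnedin}.

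\begin{example}\label{exm}
For $b>1$, accept the first point with $w<b$. Then $\E[W]=b/2$ and $\E[L_\xi(W)]=1/(b^2-1)$. Taking $b=2$ gives $v_\infty\le 7/3$.
\end{example}

A rule that looks at its reference points can do better, by continuing the search when they are far away. We now bound how much better.

\begin{definition}[schedule]
A \emph{schedule} consists of a continuous, piecewise continuously differentiable function $a(x)=O(1+x)$ and a piecewise continuous function $\Lambda(x)$, with $0\le\Lambda(x)\le a(x)$ for all $x\ge0$. Its \emph{threshold} is
\[
Z(x)=x\left((1+x)\,a'(x)-\frac{(a(x)-\Lambda(x))^2}{2}\right).
\]
\end{definition}

Here $a$ is the aspiration level, and $\Lambda$ is the number of reference points that we take into account, which may be fractional. Let $E_0,E_1,\ldots$ be independent exponential variables with mean $1$, and put
\[
X_\Lambda=\sum_{j\ge0}(\Lambda-j)^+E_j .
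\]

\begin{proposition}\label{prop-schedule}
For every schedule,
\[
v_\infty\ \ge\ 1+a(0)-\int_0^\infty\frac{\E\big[(X_{\Lambda(x)}-Z(x))^+\big]}{x(1+x)}\,dx .
\]
\end{proposition}

\begin{proof}
Fix a rule with $\E[R]<\infty$, and let $I$ denote the integral in the statement. Define
\[
g_x=\int_0^\infty\big(a(x)-w-L_x(w)\big)^+dw .
\]
Fix $\bar x<\infty$. The accepted point is one of the points $(x,w)$ with $x\le\xi$, so
\[
\big(a(\xi)-W-L_\xi(W)\big)\ind\{\xi\le\bar x\}\ \le\sum_{(x,w):\,x\le\bar x}\ind\{\xi\ge x\}\big(a(x)-w-L_x(w)\big)^+ ,
\]
where the sum is over all points of the process. Both $\ind\{\xi\ge x\}$ and $L_x$ are determined by what happens strictly before $x$. The compensation formula for Poisson processes therefore gives
\begin{equation}\label{eq-comp}
\E\big[(a(\xi)-W-L_\xi(W))\,\ind\{\xi\le\bar x\}\big]\ \le\ \int_0^{\bar x}\E\big[g_x\ind\{\xi\ge x\}\big]\,\frac{dx}{1+x}.
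\end{equation}

We next bound $g_x$ by a linear function of the reference points. Fix $x$ and drop it from the arguments. The weights $\lambda_k=\min\{1,(\Lambda-k+1)^+\}$, for $k\ge1$, lie in $[0,1]$ and sum to $\Lambda$. Hence
\[
L(w)\ \ge\ \sum_k\lambda_k\ind\{r_k<w\}\ =\ \Lambda-\sum_k\lambda_k\ind\{w\le r_k\},
\]
and so
\[
(a-w-L(w))^+\le(a-\Lambda-w)^++\sum_k\lambda_k\ind\{w\le r_k\}.
\]
Integrating over $w$, we get
\[
g_x\le\frac{(a-\Lambda)^2}{2}+\frac Xx,\qquad\text{where }X=x\sum_k\lambda_kr_k .
\]
With $r_0=0$, the gaps $x(r_{j+1}-r_j)$ are independent exponentials of mean $1$. Since $\sum_{k>j}\lambda_k=(\Lambda-j)^+$, the variable $X$ has the distribution of $X_\Lambda$.

Now we split $X$ at the threshold. However the event $\{\xi\ge x\}$ is correlated with $X$, we have
\[
\E[X\ind\{\xi\ge x\}]\le Z\Pr(\xi\ge x)+\E[(X_\Lambda-Z)^+].
\]
By the definition of $Z$, this implies
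\[
\E[g_x\ind\{\xi\ge x\}]\le(1+x)\,a'(x)\Pr(\xi\ge x)+\frac{\E[(X_\Lambda-Z)^+]}{x}.
\]
Thus the right side of \eqref{eq-comp} is at most
\[
\int_0^{\bar x}a'(x)\Pr(\xi\ge x)\,dx+I\ =\ \E[a(\min\{\xi,\bar x\})]-a(0)+I .
\]
Rearranging, and using $W+L_\xi(W)\ge0$, we obtain
\[
\E[W+L_\xi(W)]\ \ge\ a(0)-I-a(\bar x)\Pr(\xi>\bar x).
\]

It remains to show that the last term vanishes as $\bar x\to\infty$. On the event $\{\xi>\bar x\}$, the height $Y$ is at least the lowest height that arrives after $\bar x$. That height is independent of the event and has mean $1+\bar x$. So $(1+\bar x)\Pr(\xi>\bar x)\le\E[Y\ind\{\xi>\bar x\}]$. This tends to $0$, because $\E[Y]\le2\,\E[R+D]<\infty$ by \eqref{eq-D}. The proposition now follows from \eqref{eq-split}.
\end{proof}

To apply the proposition we need to bound the excess of $X_\Lambda$ over a threshold.

\begin{lemma}\label{lem-excess}
For $\Lambda>0$, $0<\theta\le1/\Lambda$ and any real $Z$,
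\[
\E[(X_\Lambda-Z)^+]\ \le\ \frac{e^{\theta\Lambda-1-\theta Z}}{\theta}\prod_{j\ge1}\frac{1}{1-\theta(\Lambda-j)^+}.
\]
In particular, for a positive integer $K$, taking $\theta=1/K$ gives
\[
\E[(X_K-Z)^+]\le\frac{K^{K+1}}{K!}\,e^{-Z/K}.
\]
\end{lemma}

\begin{proof}
We claim that $\E[(\Lambda E_0-s)^+]\le\theta^{-1}e^{\theta\Lambda-1-\theta s}$ for every real $s$. If $s<0$, the left side is $\Lambda-s$, and the claim is the inequality $u\le e^{u-1}$ at $u=\theta(\Lambda-s)$. If $s\ge0$, the left side is $\Lambda e^{-s/\Lambda}\le\Lambda e^{-\theta s}$, and we use the same inequality at $u=\theta\Lambda$. Now condition on $E_1,E_2,\ldots$, apply the claim with $s=Z-\sum_{j\ge1}(\Lambda-j)^+E_j$, and take expectations.
\end{proof}

\begin{theorem}\label{thm-lower}
$v_\infty>2.06$.
\end{theorem}

\begin{proof}
Our schedule ignores the reference points at first, and then takes more of them into account as time passes:
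\[
\begin{array}{lll}
0\le x\le\frac43: & a(x)=\Big(\frac37+\frac12\ln\frac{7}{3(1+x)}\Big)^{-1}, & \Lambda(x)=0;\\[8pt]
K+\frac13<x\le K+\frac43\quad(K=1,2,3,4): & a(x)=1+x, & \Lambda(x)=K;\\[6pt]
x>\frac{16}{3}: & a(x)=\frac98x+\frac13, & \Lambda(x)=a(x)-2 .
\end{array}
\]
The function $a$ is continuous, and $a(0)=(\frac37+\frac12\ln\frac73)^{-1}>1.1734$.

On $[0,\frac43]$ we have $(1+x)a'=a^2/2$. So $Z=0$ and $X_\Lambda=0$ there, and this range contributes nothing to the integral in Proposition~\ref{prop-schedule}. In Appendix~\ref{app} we use Lemma~\ref{lem-excess} to show that the range $[\frac43,\frac{16}{3}]$ contributes at most $0.0754$ (Claim~\ref{clm-middle}), and that the remaining range contributes at most $0.033$ (Claim~\ref{clm-tail}). Therefore
\[
v_\infty\ge1+1.1734-0.0754-0.033=2.065. \qedhere
\]
\end{proof}

\section{Monotonicity and Threshold Strategies}\label{sec-mon}

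We return to the finite problem. Our aim in this section is to show that the optimal rule rarely gets close to the end of the sequence. We assume that $n$ is large, and write $\ell=\ln n$.

For $i<n$, fix $U_1,\ldots,U_{i-1}$, and let $q_i(u)$ be the optimal conditional expected rank after rejecting $U_i=u$. By backward induction, it is optimal to accept when $s_i(U_i)\le q_i(U_i)$. We denote this rule by $\tau_n$. It is known to have a threshold form. We include the argument, which parallels the monotonicity in the reference value used in \cite{kko}.

\begin{observation}\label{obs}
For each $i<n$ there is a threshold $f_i\in[0,n]$, depending only on $U_1,\ldots,U_{i-1}$, such that $\tau_n$ accepts candidate $i$ if $U_i<f_i$ and rejects it if $U_i>f_i$.
\end{observation}

\begin{proof}
Let $u<u'$. An agent who rejected $u'$ can continue as though it had rejected $u$. It selects the same candidate as the agent it imitates, and that candidate's rank is no larger. So $q_i$ is non-increasing, while $s_i$ is increasing.
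\end{proof}

Say that $U_1,\ldots,U_i$ is \emph{regular} if
\[
|N_j(u)-ju/n|\le C_0(\sqrt{u\ell}+\ell)\qquad\text{for all }j\le i\text{ and }u\in[0,n].
\]
Let $G$ be the event that the whole sequence is regular. By Bernstein's inequality and a union bound over $j$ and integer $u$, we can fix $C_0$ so that $\Pr(G)\ge1-n^{-10}$.

Late in a regular history, the rank of a candidate is close to its value. The agent then behaves almost as it would in Moser's problem.

\begin{proposition}\label{prop-threshold}
Let $i=n-k$ with $1\le k<n$, and suppose that $U_1,\ldots,U_{i-1}$ is regular. Then $f_i\le C(n/k+\ell)$. If in addition $k\le n/\ell$, then
\[
f_i\ge\frac{2n}{k}(1-C\delta_k),\qquad\text{where }\ \delta_k=\sqrt{\frac{k\ell}{n}}+\frac{\ln(k+1)}{k}.
\]
\end{proposition}

\begin{proof}
For the upper bound, suppose that the agent rejects candidate $i$ and then minimizes the expected value of its selection $\sigma$. By \eqref{eq-moser}, $\E[U_\sigma]\le2n/k$. Consider the event that $N_n(u)-N_i(u)\le C(u+\ell)$ for all $u$. It contains $G$ and depends only on the last $k$ candidates, so its probability given the history is at least $1-n^{-10}$. On this event, regularity gives $R_\sigma\le C(U_\sigma+\ell)$, and otherwise $R_\sigma\le n$. Hence $q_i(u)\le C(n/k+\ell)$ for every $u$. Regularity also gives $s_i(u)\ge u/2-C\ell$, and the upper bound follows.

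For the lower bound, let $\beta=\sqrt{k\ell/n}\le1$. We have
\[
\sqrt{u\ell}\le\beta u+\frac\ell\beta,\qquad 1\le\ell\le\frac{\ell}{\beta}=\frac{\beta n}{k},\qquad\frac{k+1}{n}\le2\beta .
\]
So there is a constant $C_1$ such that both $s_i(u)$ and $N_{i-1}(u)$ are within $C_1\beta(u+n/k)$ of $u$, for all $u$. We may assume that $C_1\beta<1$, since otherwise the bound is vacuous for $C\ge C_1$. Any later selection $\sigma$ has $R_\sigma\ge N_{i-1}(U_\sigma)$ and $\E[U_\sigma]\ge nm_k$. By \eqref{eq-moser}, for every $u$,
\[
q_i(u)\ \ge\ (1-C_1\beta)\,nm_k-C_1\beta\,\frac nk\ \ge\ \frac{2n}{k}(1-C_2\delta_k)
\]
for some constant $C_2$. For $u\le2n/k$ we have $s_i(u)\le u+3C_1\beta n/k$. Thus, for a large enough $C$, the agent accepts every $u\le(2n/k)(1-C\delta_k)$.
\end{proof}

\begin{corollary}\label{cor-tail}
For $1\le k\le n$, we have $\Pr(\tau_n>n-k)\le C(k\ell/n)^2$.
\end{corollary}

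\begin{proof}
The bound is trivial for $k>n/\ell$. Otherwise, if $G$ holds and $\tau_n>n-k$, then $U_{n-j}\ge(2n/j)(1-C\delta_j)$ for every $j$ with $k\le j\le n/\ell$. These events are independent, so they all occur with probability at most
\[
\exp\Big(-\sum_{k\le j\le n/\ell}\frac2j(1-C\delta_j)\Big).
\]
Since $\sum_{j\le n/\ell}\delta_j/j=O(1)$, this is $O((k\ell/n)^2)$. Adding the probability that $G$ fails changes only the constant.
\end{proof}

\section{The Limit of Many Candidates}\label{sec-limit}

We compare the two problems through a standard coupling. Divide the time interval $(0,1)$ into $n$ equal slots, and let $M_i$ be the lowest height in slot $i$. The $M_i$ are independent exponentials of mean $n$, so the values
\[
U_i=n(1-e^{-M_i/n})
\]
form an instance of the finite problem. We begin with the easier direction.

\begin{claim}\label{clm-easy}
$v_n\le v_\infty-c/n$.
\end{claim}

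\begin{proof}
Take any Poisson rule with $\E[R]\le3$. By Example~\ref{exm}, such rules suffice to approach $v_\infty$. On seeing $U_i$, an agent in the finite problem samples the points of slot $i$ conditionally on $M_i$. It accepts candidate $i$ if the Poisson rule stops in that slot. Its rank is at most $R$, and it is at most $R-1$ if the slot contains a point lower than $Y$. It suffices to show that the latter event has probability at least $c/n$.

By Markov's inequality, $\Pr(R\ge12)\le1/4$. Choose a constant $H$ with $\Pr(N(H)<12)\le1/4$. Then $\Pr(Y\le H)\ge1/2$. Let $\eta=1/(4+4H)$. Among the points of height at most $H$, consider those that have height below $\eta$ or lie in the last $\eta$ fraction of their slot. Their expected number is at most $\eta(1+H)=1/4$. So with probability at least $1/4$, we have $Y\ge\eta$ and at least $\eta/n$ time remains in the slot. Given this, a lower point arrives in the same slot with probability at least $1-e^{-\eta^2/n}$, by the strong Markov property.
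\end{proof}

\begin{theorem}\label{thm-limit}
For all $n\ge2$,
\[
\frac cn\le v_\infty-v_n\le\frac{C\ln^3n}{n}.
\]
\end{theorem}

\begin{proof}
Only the upper bound remains, and we may assume that $n$ is large. By Proposition~\ref{prop-threshold}, there is a constant $k_0\ge1$ such that $f_i\le n/2$ whenever $i\le n-k_0$ and $U_1,\ldots,U_{i-1}$ is regular. In this case define the height $h_i$ by $n(1-e^{-h_i/n})=f_i$, and note that $h_i\le2f_i$.

Consider the following Poisson rule. At the start of slot $i$ it knows $U_1,\ldots,U_{i-1}$. If $i\le n-k_0$ and this history is regular, it accepts the first point of the slot with height below $h_i$, if there is one. Otherwise it permanently switches to a \emph{fallback}, which accepts the next point with $y<2/(1-t)$. Let $B$ be the event that the fallback is used. This event is determined by $M_1,\ldots,M_n$, and outside it the rule stops in slot $\tau_n$. We bound the contributions of $B$ and its complement separately.

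\smallskip
\emph{The fallback is used.} If $B$ occurs, then either $G$ fails or $\tau_n>n-k_0$. By Corollary~\ref{cor-tail}, $\Pr(B)\le C\ell^2/n^2$. Suppose that the fallback starts at time $t_0\le1-1/n$. It is still running at time $t$ with probability $(1-t)^2/(1-t_0)^2$, and if it stops at $t$ then the expected height is $1/(1-t)$. Its expected height is therefore $2/(1-t_0)\le2n$. By \eqref{eq-D} and the Cauchy--Schwarz inequality,
\[
\E[R\,\ind_B]\ \le\ (1+4n)\Pr(B)+\sqrt{\E[D^2]\Pr(B)}\ \le\ \frac{C\ell^2}{n}.
\]

\emph{The fallback is not used.} Condition on values of $M_1,\ldots,M_n$ for which $B$ fails. Write $i=\tau_n$, and let $A=N_n(f_i)$ be the number of slot minima below $h_i$. The other heights in slot $j$ form a Poisson process of rate $1/n$ above $M_j$. Let $Q$ be the total number of these non-minimal points below $h_i$. Its conditional expectation is at most $Ah_i/n$.

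If slot $i$ has only one point below $h_i$, then $Y=M_i$ and $R\le R_{\tau_n}+Q$. The slot has a second such point with conditional probability at most $h_i/n$, and in that case $R\le A+Q$. It follows that
\[
\E[R\,\ind_{B^c}]\ \le\ v_n+\frac2n\,\E[Ah_{\tau_n}\ind_{B^c}]\ \le\ v_n+\frac4n\,\E\big[f_{\tau_n}N_n(f_{\tau_n})\ind_{B^c}\big].
\]
The product $f_{\tau_n}N_n(f_{\tau_n})$ is never more than $n^2$, so the failure of $G$ contributes at most $n^{-8}$ to the last expectation. On $G\cap B^c$, regularity and Proposition~\ref{prop-threshold} bound the product by $C(n/(n-\tau_n)+\ell)^2$. Finally, we split according to the power of two just below $n-\tau_n$ and apply Corollary~\ref{cor-tail}:
\[
\E\left[\Big(\frac{n}{n-\tau_n}\Big)^2\ind\{\tau_n<n\}\right]\ \le\sum_{0\le j\le\log_2n}\Big(\frac{n}{2^j}\Big)^2\cdot C\Big(\frac{2^{j+1}\ell}{n}\Big)^2\ \le\ C\ell^3 .
\]
Adding the two contributions gives $v_\infty\le\E[R]\le v_n+C\ell^3/n$.
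\end{proof}

Together with Theorem~\ref{thm-lower}, this gives the results stated in the introduction.

\begin{corollary}
The limiting value of Robbins' problem satisfies $v=v_\infty>2.06$. Moreover, there is an algorithm that, given a rational $\varepsilon>0$, computes $v$ to within $\varepsilon$.
\end{corollary}

\begin{proof}
The first statement is immediate. For the second, Theorem~\ref{thm-limit} reduces the task to approximating $v_n$ for a suitable $n$. Divide $[0,n]$ into $m$ equal cells, and replace the rank of a candidate by one plus the number of candidates in lower cells. The two costs agree unless two values share a cell, which has probability at most $n^2/m$. So the optimal value changes by at most $n^3/m$. The new cost depends only on the cells, and its optimal value can be found by a finite dynamic program.
\end{proof}

\appendix
\section{Estimates for the Schedule in Section~\ref{sec-cost}}\label{app}

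Let $F(x)=\E[(X_{\Lambda(x)}-Z(x))^+]/(x(1+x))$, for the schedule in the proof of Theorem~\ref{thm-lower}.

\begin{claim}\label{clm-middle}
$\int_{4/3}^{16/3}F(x)\,dx\le0.0754$.
\end{claim}

\begin{proof}
For $K+\frac13<x\le K+\frac43$, Lemma~\ref{lem-excess} gives $F(x)\le F_K(x)$, where
\[
F_K(x)=\frac{K^{K+1}}{K!}\cdot\frac{e^{-Z_K(x)/K}}{x(1+x)},\qquad
Z_K(x)=x\Big(1+x-\frac{(1+x-K)^2}{2}\Big).
\]
On this interval $Z_K''(x)=2K-3x<0$. Since $1/(x(1+x))$ is log-convex, $F_K$ is log-convex and hence convex. The trapezoid rule with step $1/3$ therefore bounds its integral from above. All entries in the following table are rounded up.
\[
\begin{array}{c|cccc|c}
K & F_K(K+\frac13) & F_K(K+\frac23) & F_K(K+1) & F_K(K+\frac43) & \text{trapezoid sum}\\[2pt]\hline
1 & 0.0469 & 0.0268 & 0.0226 & 0.0309 & 0.0295\\
2 & 0.0297 & 0.0197 & 0.0166 & 0.0189 & 0.0202\\
3 & 0.0204 & 0.0144 & 0.0124 & 0.0135 & 0.0146\\
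4 & 0.0150 & 0.0110 & 0.0096 & 0.0103 & 0.0111
\end{array}
\]
The last column sums to $0.0754$.
\end{proof}

\begin{claim}\label{clm-tail}
$\int_{16/3}^{\infty}F(x)\,dx\le0.033$.
\end{claim}

\begin{proof}
In this range $\Lambda=\frac98(x-\frac{40}{27})$ and $Z=x(9x-7)/8$, so
\begin{equation}\label{eq-ratio}
\frac Z\Lambda=x+\frac{19}{27}+\frac{95}{81\Lambda}.
\end{equation}
We apply Lemma~\ref{lem-excess} with $\theta=4/(5\Lambda)$. The function $\psi(s)=-\ln(1-\theta s^+)$ is convex on $(-\infty,\Lambda]$. So its value at the midpoint of an interval is at most its average over that interval, and
\[
\sum_{j\ge1}\psi(\Lambda-j)\ \le\ \int_0^{\Lambda-1/2}\psi(s)\,ds\ \le\ \int_0^{\Lambda}\psi(s)\,ds-\frac12\,\psi\Big(\Lambda-\frac14\Big)
\ =\ \kappa\Lambda+\frac12\ln\frac{1+1/\Lambda}{5},
\]
where $\kappa=1-\frac14\ln5=0.59764\ldots$. The product in Lemma~\ref{lem-excess} is thus at most $e^{\kappa\Lambda+1/(2\Lambda)}/\sqrt5$. Since $\frac45\cdot\frac{95}{81}>\frac12$, the last term of \eqref{eq-ratio} absorbs the term $1/(2\Lambda)$. Writing $u=x-\frac{16}{3}$, we obtain
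\[
\E[(X_\Lambda-Z)^+]\ \le\ \frac{\sqrt5}{4}\,\Lambda\exp\Big(\kappa\Lambda-\frac15-\frac45\Big(x+\frac{19}{27}\Big)\Big)
\ \le\ 0.0488\,\Lambda\,e^{-0.1276\,u}.
\]
For the last step, the factor multiplying $\Lambda$ equals $0.04873\ldots$ at $u=0$, and it decays at the rate $\frac45-\frac98\kappa>0.1276$.

Next, $(x-\frac{40}{27})(x+\frac{67}{27})\le x(1+x)$, and so $\Lambda/(x(1+x))\le\frac98/(u+\frac{211}{27})$. We substitute $s=0.1276\,u$ and note that $0.1276\cdot\frac{211}{27}>0.997$. This gives
\[
\int_{16/3}^\infty F(x)\,dx\ \le\ 0.0549\int_0^\infty\frac{e^{-s}}{s+0.997}\,ds
\ \le\ \frac{0.0549}{0.997}\int_0^\infty\frac{e^{-s}}{1+s}\,ds .
\]
The last integral is the Euler--Gompertz constant $0.5963\ldots$, so the right side is less than $0.033$.
\end{proof}

\end{document}
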